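\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[comma,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Shapley value of vector-weighted games]{A Berry--Esseen bound for the Shapley value of vector-weighted games with an application to the existence of prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Berry--Esseen type bound for the Shapley value of a game whose worth is an arbitrary nondecreasing function of $d$ weighted sums. If $\Delta$ is the largest relative weight and the quota stays away from its extremes, the value lies within Euclidean distance $O(\Delta)$ of an explicit Gaussian price allocation. With $n$ players, its $\ell_1$ distance from the price allocations is therefore $O(\Delta\sqrt n)$, and we show that this order is attained for every $d\ge2$. Hence Neyman's limit theorem, which for $d=1$ needs only $\Delta\to0$, extends to vector weights when $n\Delta^2\to0$, and under no weaker condition on $n$ and $\Delta$.
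\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We determine how far the Shapley value of a large game with vector weights can be from a system of prices. Let $w_1,\dots,w_n\in[0,\infty)^d$ be the weights of $n$ players, with
\begin{equation}\label{weights}
\sum_{i=1}^n w_i=\one\equiv(1,\dots,1)\qquad\text{and}\qquad \Delta\equiv\max_{i,k}w_{ik},
\end{equation}
and let $W$ be the $d\times n$ matrix with columns $w_i$. Given a Borel function $f:\R^d\to[0,1]$ that is nondecreasing in each coordinate, the \emph{vector-weighted game} $(f,W)$ gives a coalition $A\subset\{1,\dots,n\}$ the worth $f(\sum_{i\in A}w_i)$. A function given only on $[0,1]^d$ is extended by clipping each coordinate to $[0,1]$. Weighted majority games, multi-house voting games and cost sharing problems with $d$ outputs are all of this form.

For $t\in(0,1)$, let $\xi_1,\dots,\xi_n$ be independent Bernoulli$(t)$ variables, and put
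\[
\eta_i\equiv\xi_i-t,\qquad v_t\equiv t(1-t),\qquad S_t\equiv\sum_{i=1}^n\xi_iw_i,\qquad S_t^{(i)}\equiv S_t-\xi_iw_i .
\]
By the formula of \citet{owen1972}, the value $\varphi=(\varphi_1,\dots,\varphi_n)$ of \citet{shapley1953} is
\begin{equation}\label{owen}
\varphi=\int_0^1 I(t)\,dt,\qquad I_i(t)\equiv\E\big[f(S_t^{(i)}+w_i)-f(S_t^{(i)})\big]=\frac{\E[\eta_if(S_t)]}{v_t}.
\end{equation}
Its entries are nonnegative and add up to $f(\one)-f(0)$. We call a vector $W^\top\lambda=(\ip{\lambda}{w_i})_{i\le n}$ with $\lambda\in[0,\infty)^d$ a \emph{price allocation}: every player is paid the same amount $\lambda_k$ per unit of the $k$-th weight.

When $d=1$ and $f$ is the indicator of a half-line, the theorem of \citet{neyman1982} says that $\sum_i|\varphi_i-w_i|\to0$ as $\Delta\to0$, provided that the quota is not too close to $0$ or $1$. There is no restriction on the number of players or on the arithmetic of their weights. This theorem underlies the existence of the asymptotic value of non-atomic majority games \citep{neyman1981}. Quantitative versions for $d=1$ are asked for by \citet{kurz2018}, and Berry--Esseen estimates for a single threshold function are used by \citet{bennett2020} to reconstruct weights from power indices.

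Less is known for $d\ge2$. For smooth $f$, the diagonal formula of \citet{aumann1974} supplies the prices in the non-atomic limit. Without smoothness the limit may depend on how the players are made small, as already happens in two-house games. \citet{hart1980} used the central limit theorem to obtain a value for market games along partitions of nearly equal population. \citet{neyman2004} proved the existence of the asymptotic value for a class of nonsmooth vector measure games, including two-house games, when there are infinitely many atoms of sufficient variety. \citet{hart1988} asked whether values of vector measure games must be generated by prices, and constructed axiomatic values that are not. For finite games, it has been common since \citet{owen1972} to replace the sums in \eqref{owen} by normal variables; see \citet{leech2003}. To our knowledge, it has not been determined whether Neyman's theorem has a counterpart for general $f$ and $d\geq2$, nor how accurate the normal approximation is there.

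We answer both questions. First, we bound the Euclidean error of a normal approximation to $\varphi$ by a multiple of $d\log(2d)\Delta$, uniformly over $f$, $n$ and the weights, subject only to a quota condition. The approximating vector is a price allocation. Second, we show that for every fixed $d\ge2$ the worst-case $\ell_1$ distance from $\varphi$ to the price allocations has the exact order $\min(1,\Delta\sqrt n)$ in the range $10/n\le\Delta\le10^{-3}$. In particular, the direct analogue of Neyman's theorem is false in two dimensions. It fails even for one fixed Lipschitz function $f$.

\medskip
{\bf \emph{Notation}}. $\|\cdot\|_p$ is the $\ell_p$ norm of a vector, and a unit vector is one with $\|\cdot\|_2=1$. Inequalities between vectors hold coordinatewise, and $e_1,e_2,\dots$ is the standard basis. We write $\eta=(\eta_1,\dots,\eta_n)$ and leave its dependence on $t$ implicit. The letters $\gamma,\gamma'$ stand for independent standard normal vectors in $\R^n$, independent of the $\xi_i$. The letter $C$ is a positive absolute constant whose value can change from line to line.

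\section{General Berry--Esseen bounds for the Shapley value}\label{sec:general}

Replacing $\eta$ in \eqref{owen} by the normal vector $\sqrt{v_t}\,\gamma$ gives the \emph{Gaussian value}
\begin{equation}\label{gauss}
\varphi^G\equiv\int_0^1J(t)\,dt,\qquad J_i(t)\equiv\frac{\E[\gamma_if(X_t)]}{\sqrt{v_t}},\qquad X_t\equiv t\one+\sqrt{v_t}\,W\gamma .
\end{equation}
The integral converges, because for every unit vector $b$ Cauchy's inequality gives
\begin{equation}\label{trivial}
|\ip{b}{I(t)}|\le v_t^{-1/2}\quad\text{and}\quad|\ip{b}{J(t)}|\le v_t^{-1/2}.
\end{equation}

\begin{property}[The Gaussian value is a price allocation]\label{prop:price}
There is a $\lambda\in[0,\infty)^d$ with $\varphi^G=W^\top\lambda$. If $\Sigma\equiv WW^\top$ is invertible, then
\begin{equation}\label{lambda}
\lambda=\int_0^1 v_t^{-1}\,\Sigma^{-1}\,\E\big[(X_t-t\one)f(X_t)\big]\,dt .
\end{equation}
\end{property}

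\begin{proof}
Let $b\in\R^n$ satisfy $Wb\ge0$. The function
\[
s\mapsto\E\big[f(X_t+s\sqrt{v_t}\,Wb)\big]=\E\big[f(X_t)\exp(s\ip{b}{\gamma}-s^2\|b\|_2^2/2)\big]
\]
is nondecreasing, and its derivative at $0$ is $\sqrt{v_t}\ip{b}{J(t)}$. Thus $Wb\ge0$ implies $\ip{b}{\varphi^G}\ge0$, and Farkas' lemma yields $\lambda$. Formula \eqref{lambda} follows from $\E[\gamma\mid W\gamma]=W^\top\Sigma^{-1}W\gamma$.
\end{proof}

The integrand in \eqref{lambda} is the gradient of $x\mapsto\E[f(X_t+x)]$ at $0$. So \eqref{lambda} is the diagonal formula with the diagonal blurred by a normal vector of covariance $v_t\Sigma$, and it depends on the weights only through $\Sigma$. For example, in the multi-house game where a coalition wins if it reaches the quota $q_k$ in every house $k$,
\[
\lambda_k=\int_0^1p_{t,k}(q_k)\,P\big(X_{t,l}\ge q_l\text{ for all }l\ne k\mid X_{t,k}=q_k\big)\,dt,
\]
where $p_{t,k}$ is the normal density of $X_{t,k}$.

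As in one dimension, some condition must keep the quota away from its extremes. We use
\begin{equation}\label{quota}
f(q\one)=0\quad\text{and}\quad f((1-q)\one)=1\quad\text{for some }q\in(0,1/2).
\end{equation}
The following is our main result.

\begin{theorem}[Berry--Esseen bound for the Shapley value]\label{thm:main}
Assume \eqref{weights} and \eqref{quota}. For every unit vector $b\in\R^n$,
\begin{equation}\label{main1}
\int_0^1\big|\ip{b}{I(t)-J(t)}\big|\,dt\le Cq^{-4}\,d\log(2d)\,\Delta .
\end{equation}
In particular,
\begin{equation}\label{main2}
\|\varphi-\varphi^G\|_2\le Cq^{-4}\,d\log(2d)\,\Delta .
\end{equation}
\end{theorem}

Apart from \eqref{quota}, only monotonicity is required of $f$. The weights may lie on a lattice, and $\Sigma$ may be singular. Since $\|\varphi\|_2\ge n^{-1/2}$, the relative error in \eqref{main2} is $O(n^{-1/2})$ when $d$ and $q$ are fixed and $\Delta=O(1/n)$. The absolute value in \eqref{main1} is inside the integral, so the bound also covers every semivalue $\int_0^1I(t)\pi(t)\,dt$ with a bounded density $\pi$, at the cost of a factor $\sup\pi$. Section~\ref{sec:sharp} shows that the order $\Delta$ is optimal. We do not claim that the dependence on $d$ or on $q$ is optimal.

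The proof (Appendix~\ref{app:main}) interpolates between $\eta$ and a normal vector. Along the way, the effect of changing one Bernoulli variable is transferred to the normal component through a likelihood ratio. This is a form of the device used by \citet{bonis2020} for Wasserstein bounds in the central limit theorem, and it avoids a factor $\log(1/\Delta)$. Every error term then becomes an expectation over a thin layer along the level sets of $f$, multiplied by at most two linear forms in $\eta$. We control these by a concentration inequality with an exponential weight (Lemma~\ref{lem:conc}). The concentration inequality approach to Stein's method is described in \citet{chen2011}. The exponential weight goes back to \citet{shao2010}; see also \citet[Lemma B.1]{leung2023}. Those inequalities concern one sum falling in a random interval. Ours concerns an arbitrary monotone boundary in $\R^d$, and it is integrated over $t$.

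Theorem~\ref{thm:main} leads to a bound that needs no quota condition. Its proof is in Appendix~\ref{app:prices}.

\begin{theorem}[Approximation by prices]\label{thm:prices}
Assume \eqref{weights}, let $q\in(0,1/2)$, and put
\[
\omega(q)\equiv f(q\one)-f(0)+f(\one)-f((1-q)\one).
\]
There is a $\lambda\in[0,\infty)^d$ such that, for every set $A$ of players,
\begin{equation}\label{prices}
\sum_{i\in A}|\varphi_i-\ip{\lambda}{w_i}|\le Cq^{-4}\,d\log(2d)\,\Delta\sqrt{|A|}+\omega(q).
\end{equation}
\end{theorem}

Fix $d$ and $f$, and suppose that $s\mapsto f(s\one)$ is continuous at $0$ and $1$. Taking all the players in \eqref{prices} and letting $q\to0$ slowly, we see that the $\ell_1$ distance from $\varphi$ to the price allocations tends to $0$ whenever $n\Delta^2\to0$. The bound is also informative when $n$ is much larger. At most $d/\delta$ players have $\|w_i\|_1\ge\delta$, so their total error tends to $0$ as soon as $\Delta^2/\delta\to0$. Any departure from prices is thus confined to players whose weights are roughly $\Delta^2$ or less.

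For non-atomic games, the condition $n\Delta^2\to0$ follows from square integrability.

\begin{corollary}[Vector measure games]\label{cor:na}
Let $\mu=(\mu_1,\dots,\mu_d)$ be probability measures with densities $g_k\in L^2(\nu)$ with respect to a probability measure $\nu$. For a sequence of integers $n\to\infty$ and a fixed $K$, let $\Pi_n$ be a partition into $n$ cells, each of $\nu$-measure at most $K/n$. Regard each cell $A$ as a player of weight $\mu(A)$. If $s\mapsto f(s\one)$ is continuous at $0$ and $1$, there are $\lambda_n\in[0,\infty)^d$ with
\[
\sum_{A\in\Pi_n}|\varphi_A-\ip{\lambda_n}{\mu(A)}|\longrightarrow0 .
\]
\end{corollary}

\begin{proof}
By Cauchy's inequality, $n\mu_k(A)^2\le K\int_Ag_k^2\,d\nu$. This tends to $0$ uniformly over $A\in\Pi_n$, so $n\Delta^2\to0$.
\end{proof}

\section{Sharpness, and the failure of Neyman's theorem for vector weights}\label{sec:sharp}

For $d=1$, Neyman's theorem shows that the number of players is irrelevant to convergence. For $d\ge2$ the factor $\sqrt{|A|}$ in \eqref{prices} is needed.

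\begin{theorem}[Matching lower bound]\label{thm:lower}
Let $d\ge2$ and $10/n\le\epsilon\le10^{-3}$. There are weights satisfying \eqref{weights} with $\Delta\le\epsilon$, and a nondecreasing $f:\R^d\to\{0,1\}$ satisfying \eqref{quota} with $q=1/5$, such that
\[
\inf_{\lambda\in\R^d}\|\varphi-W^\top\lambda\|_1\ge\frac{\min(1,\epsilon\sqrt n)}{400}.
\]
\end{theorem}

When $n\le\epsilon^{-2}$, this gives $\|\varphi-\varphi^G\|_2\ge\epsilon/400$, so \eqref{main2} is sharp as well. The function in Theorem~\ref{thm:lower} changes with $n$ and $\epsilon$. The next result shows that a single function can produce the failure.

\begin{theorem}[A fixed game without prices]\label{thm:fixed}
There are a nondecreasing Lipschitz function $f:\R^2\to[0,1]$ satisfying \eqref{quota} with $q=1/4$, and a sequence of weight matrices with $\Delta\to0$, along which
\[
\liminf\ \inf_{\lambda\in\R^2}\|\varphi-W^\top\lambda\|_1\ge1/2 .
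\]
\end{theorem}

Both proofs use two houses and two sizes of players. Given integers $N,K$ and $m\in(0,1/2]$, put
\[
p\equiv(1-m)/N\qquad\text{and}\qquad\delta\equiv m/K .
\]
House $k\in\{1,2\}$ has $N$ \emph{large} players of weight $pe_k$ and $K$ \emph{small} players of weight $\delta e_k$. Define $b\in\R^n$ to be $1$ and $-1$ on the small players of houses $1$ and $2$, and $-m/(1-m)$ and $m/(1-m)$ on the large players of houses $1$ and $2$, respectively. Then $Wb=0$ and $\|b\|_\infty=1$, so
\begin{equation}\label{dual}
\|\varphi-W^\top\lambda\|_1\ge\ip{b}{\varphi}\quad\text{for all }\lambda\in\R^2 .
\end{equation}

Let $\tau_p$ be the $p$-periodic function with $\tau_p(u)=u$ on $[-p/4,p/4]$ and $\tau_p(u)=p/2-u$ on $[p/4,3p/4]$. It is $1$-Lipschitz, so
\[
L_p(x)\equiv x_1+x_2+\tau_p(x_1-x_2)
\]
is nondecreasing and $2$-Lipschitz in each coordinate. By periodicity,
\begin{equation}\label{largeinc}
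L_p(x+pe_1)=L_p(x+pe_2)=L_p(x)+p\quad\text{for all }x.
\end{equation}
If $\delta\le p/100$ and $x_1-x_2$ is within $p/5$ of $p\mathbb Z$, then
\begin{equation}\label{smallinc}
L_p(x+\delta e_1)=L_p(x)+2\delta\quad\text{and}\quad L_p(x+\delta e_2)=L_p(x).
\end{equation}
So the large players of the two houses are interchangeable, whereas near the lines $x_1-x_2\in p\mathbb Z$ only house $1$ has useful small players.

The vector $X\equiv S_t^{(i)}$ stays near those lines if the small players are numerous enough. Indeed, $X_1-X_2\in U+p\mathbb Z$, where $U$ is the contribution of the small players to $X_1-X_2$. For $K\ge2$,
\begin{equation}\label{U}
\E[U^2]\le\delta^2+K\delta^2/2\le m^2/K .
\end{equation}
Finally, let $\psi(s)\equiv\min(1,\max(0,s-1/2))$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It is enough to treat $d=2$, since repeating a row of $W$ does not change its row space. Take
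\[
N=\lceil1/\epsilon\rceil,\qquad K=\lfloor n/2\rfloor-N,\qquad m=\min\big(1/2,\ \epsilon\sqrt K/100\big),
\]
and add a player of weight $0$, with $b_i=0$, if $n$ is odd. Then $K\ge n/3$, $\epsilon/3\le p\le\epsilon$ and $\delta\le p/100$. By \eqref{U}, $\E[U^2]\le9p^2/10^4$, and so
\begin{equation}\label{Utail}
P(|U|>p/5)\le1/40 .
\end{equation}

We first consider $\bar f\equiv\psi(L_p)$. By \eqref{largeinc} all large players have the same Shapley value, so they contribute $0$ to $\ip{b}{\varphi}$. A small player of house $2$ has marginal contribution at most $2\delta$, and by \eqref{smallinc} it vanishes when $|U|\le p/5$. By \eqref{owen} and \eqref{Utail}, these players receive at most $2K\delta/40=m/20$ in total.

Now let $i$ be a small player of house $1$, and let $t\in[0.3,0.7]$. The variable $X_1+X_2$ has mean $t(2-\delta)$ and variance at most $\epsilon/2$. By Chebyshev's inequality, it is within $0.09$ of its mean with probability at least $15/16$. On that event,
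\[
|L_p(X)-2t|+2\delta\le0.09+3\delta+p/4\le0.1,
\]
so $[L_p(X),L_p(X)+2\delta]\subset[1/2,3/2]$. If also $|U|\le p/5$, the marginal contribution of $i$ is $2\delta$. Hence the small players of house $1$ receive at least
\[
2K\delta\cdot0.4\cdot(1-1/16-1/40)=0.73\,m
\]
in total. Therefore $\ip{b}{\varphi}\ge m/2$ for $\bar f$.

Let $f_Q$ be the indicator of $\{L_p\ge Q\}$. Then $\bar f=\int_{1/2}^{3/2}f_Q\,dQ$, and $\varphi$ is linear in $f$. So $\ip{b}{\varphi}\ge m/2$ also holds for $f_Q$ with some $Q\in[1/2,3/2]$. As $L_p(s\one)=2s$, this $f_Q$ satisfies \eqref{quota} with $q=1/5$. We conclude by \eqref{dual} and $m/2\ge\min(1,\epsilon\sqrt n)/400$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For $l\ge1$ take $N_l=16^{4^l}$, $K_l=N_l^3$ and $m=1/2$, so that $p_l=1/(2N_l)$. The sets
\[
A_l\equiv\big\{u\in\R:\ p_lN_l^{1/4}\le|u|\le p_lN_l^{3/4}\big\}
\]
are disjoint because $N_{l+1}=N_l^4$, and $\tau_{p_l}$ vanishes at the endpoints of $A_l$. Let $\tau$ equal $\tau_{p_l}$ on $A_l$ for each $l$, and $0$ elsewhere. Then $\tau$ is $1$-Lipschitz and $\tau(0)=0$. Put
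\[
L(x)\equiv x_1+x_2+\tau(x_1-x_2)\qquad\text{and}\qquad f\equiv\psi(L).
\]
This $f$ is nondecreasing and Lipschitz, and it satisfies \eqref{quota} with $q=1/4$.

Fix $t\in(0,1)\setminus\{1/4,3/4\}$. Let $i$ be a player of a given size and house in the $l$-th game, and let $l\to\infty$. By \eqref{U}, $U/p_l\to0$ in probability. By the central limit theorem, $(X_1-X_2)/(p_l\sqrt{N_l})$ converges in law to $N(0,2v_t)$. So with probability tending to one, $|U|\le p_l/5$ and the $p_l$-neighborhood of $X_1-X_2$ lies in $A_l$. On this event the increments \eqref{largeinc} and \eqref{smallinc} hold for $L$ at $x=X$. Moreover, $L(X)\to2t$ in probability.

Consider the marginal contribution of $i$ divided by $\|w_i\|_1$. It lies in $[0,2]$. If $t\notin[1/4,3/4]$, it tends to $0$ in probability. If $t\in(1/4,3/4)$, it tends in probability to $1$ for a large player, to $2$ for a small player of house $1$, and to $0$ for a small player of house $2$. Each of the four groups has total weight $1/2$. By \eqref{owen} and dominated convergence, the two groups of large players receive $1/4$ each in the limit, and the small players of houses $1$ and $2$ receive $1/2$ and $0$. Thus $\ip{b}{\varphi}\to1/2$, and \eqref{dual} applies.
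\end{proof}

The last example has a non-atomic reading. Let $\mu_1$ and $\mu_2$ be Lebesgue measure on two disjoint unit intervals. Cut the left half of each into $N_l$ equal cells and the right half into $K_l$ equal cells. These partitions refine one another, and their mesh tends to $0$. The two halves of the first interval have the same vector measure, yet their Shapley values tend to $1/4$ and $1/2$. So the absence of prices, which \citet{hart1988} exhibited for axiomatic values, also occurs for limits of ordinary Shapley values.

\appendix

\section{Technical lemmas}\label{app:tech}

Let $Y\in\R^d$ have independent coordinates with the logistic density $\rho(y)=e^{-y}/(1+e^{-y})^2$, and define
\begin{equation}\label{H}
r\equiv d\Delta,\qquad H(x)\equiv\E[f(x+rY)],\qquad h\equiv\sum_{k=1}^d\partial_kH .
\end{equation}
Every derivative of $\rho$ is bounded by a multiple of $\rho$, so $H$ is smooth with bounded derivatives of all orders. Also $0\le H\le1$ and $\partial_kH\ge0$. The scale $r$ is chosen so that $\|w_i\|_1\le r$ for all $i$.

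\begin{lemma}[Logistic smoothing of a monotone function]\label{lem:smooth}
The following hold for all $x,z\in\R^d$.
\begin{enumerate}
\item[(i)] $h(x)\le1/\Delta$.
\item[(ii)] $\partial_kH(x+z)\le e^{\|z\|_1/r}\,\partial_kH(x)$ for every $k$.
\item[(iii)] $|f(x)-H(x)|\le\int_\R\chi(u)\,h(x+u\one)\,du$, where $\chi\ge0$ does not depend on $x$ and $\int_\R\chi\le Cd\log(2d)\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_r$ be the density of $rY$. Since $|(\log\rho)'|\le1$, we have $|\partial_k\rho_r|\le\rho_r/r$ and $\rho_r(y-z)\le e^{\|z\|_1/r}\rho_r(y)$. The first inequality gives $\partial_kH\le1/r$, and hence (i). For $s>0$,
\[
H(x+se_k)-H(x)=\int\big(f(y+se_k)-f(y)\big)\rho_r(y-x)\,dy
\]
has a nonnegative integrand. Replacing $x$ by $x+z$ multiplies the integrand by at most $e^{\|z\|_1/r}$. Dividing by $s$ and letting $s\to0$ proves (ii).

For (iii), put $Y^*\equiv\|Y\|_\infty$ and $y_0\equiv\log(4d)$. From $P(Y^*>y)\le2de^{-y}$ we get $P(Y^*\le y_0)\ge1/2$ and $\E[Y^*]\le1+\log(2d)$. By monotonicity, for $s\ge0$,
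\begin{align*}
f(x+s\one)-f(x-s\one)&\le2\big\{H(x+(s+ry_0)\one)-H(x-(s+ry_0)\one)\big\}\\
&=2\int_{|u|\le s+ry_0}h(x+u\one)\,du .
\end{align*}
Also $|f(x)-f(x+rY)|\le f(x+rY^*\one)-f(x-rY^*\one)$. Hence (iii) holds with $\chi(u)=2P(r(Y^*+y_0)\ge|u|)$, whose integral is $4r(\E[Y^*]+y_0)$.
\end{proof}

\begin{lemma}[Bounds for a normal likelihood ratio]\label{lem:LR}
Let $0\le a\le1$ and $y\sim N(0,a^2)$, and put
\[
M(u)\equiv e^{uy-u^2a^2/2},\qquad D\equiv\sup_{|u|\le1}|M(u)-1|,\qquad m\equiv\frac{M(1)-M(-1)}2-y .
\]
Then $\E[D^2]\le Ca^2$ and $\E|m|\le Ca^3$.
\end{lemma}

\begin{proof}
From $|e^x-1|\le|x|e^{|x|}$ we get $D\le(|y|+a^2/2)e^{|y|+1/2}$. Next,
\[
m=(\sinh y-y)-(1-e^{-a^2/2})\sinh y,
\]
so $|m|\le(|y|^3+a^2|y|)e^{|y|}$. Now write $y$ as $a$ times a standard normal variable, and use $a\le1$ in the exponents.
\end{proof}

\section{An exponential concentration inequality for monotone boundaries}\label{app:conc}

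Fix $q\in(0,1/2)$ and let $\cT\equiv[q/2,1-q/2]$. The function $h$ in \eqref{H} is large only near the places where $f$ increases. The next lemma limits the time that $S_t$ spends there, even under an exponential weight.

\begin{lemma}[Exponential concentration inequality]\label{lem:conc}
Let $\alpha\in[0,1]$, let $c\in\R^n$ satisfy $\|c\|_2\le1$, and let $z:\cT\to\R^d$ be continuously differentiable with $\|z'(t)\|_\infty\le1/15$. Then
\[
\int_\cT\E\big[e^{\ip{c}{\eta}}\,h\big(t\one+\alpha W\eta+z(t)\big)\big]\,dt\le15e^{1/8}.
\]
\end{lemma}

\begin{proof}
By Hoeffding's lemma, $\E[e^{\ip{c}{\eta}}]\le e^{1/8}$. Let $\tilde\E_t$ be expectation under the law with density proportional to $e^{\ip{c}{\eta}}$. Under this law the $\xi_i$ are independent Bernoulli variables with parameters
\[
p_i(t)=\frac{te^{c_i}}{1-t+te^{c_i}},\qquad\text{and}\qquad p_i'(t)=\frac{e^{c_i}}{(1-t+te^{c_i})^2}\ge e^{-|c_i|}\ge e^{-1}.
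\]
By \eqref{weights}, the argument of $h$ equals $V\equiv(1-\alpha)t\one+\alpha W\xi+z(t)$. Put $V^{i,u}\equiv V+\alpha(u-\xi_i)w_i$ and $F(t)\equiv\tilde\E_t[H(V)]\in[0,1]$. Then
\[
F'(t)=\tilde\E_t\ip{(1-\alpha)\one+z'(t)}{\nabla H(V)}+\sum_{i=1}^np_i'(t)\,\tilde\E_t\big[H(V^{i,1})-H(V^{i,0})\big].
\]
For $u\in[0,1]$ we have $\|V^{i,u}-V\|_1\le r$. So Lemma~\ref{lem:smooth}(ii) gives
\[
H(V^{i,1})-H(V^{i,0})=\alpha\int_0^1\ip{w_i}{\nabla H(V^{i,u})}\,du\ge\alpha e^{-1}\ip{w_i}{\nabla H(V)} .
\]
Summing over $i$ and using \eqref{weights} and $\nabla H\ge0$, we obtain
\[
F'(t)\ge\big(1-\alpha+\alpha e^{-2}-1/15\big)\,\tilde\E_t[h(V)]\ge\tilde\E_t[h(V)]/15 .
\]
Integrating over $\cT$ gives $\int_\cT\tilde\E_t[h(V)]\,dt\le15$, and the lemma follows.
\end{proof}

We apply this along an interpolation between $S_t$ and $X_t$. Put $v_0\equiv q/8$, so that $v_t\ge3q/8$ and $v_t-v_0\ge q/4$ on $\cT$. For $t\in\cT$ and $\alpha\in[0,1]$, with $\beta\equiv\sqrt{1-\alpha^2}$, define
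\begin{equation}\label{Z}
G_t\equiv W\big(\sqrt{v_0}\,\gamma+\sqrt{v_t-v_0}\,\gamma'\big),\qquad Z_{t,\alpha}\equiv t\one+\alpha W\eta+\beta G_t .
\end{equation}
Thus $Z_{t,1}=S_t$, and $Z_{t,0}$ has the law of $X_t$. The normal part is split in two so that the coefficient of $\gamma$ does not depend on $t$. For fixed $\alpha$ and $x\in\R^d$, and nonnegative random variables $U_t$, write
\[
\cM(U_t)\equiv\int_\cT\E\big[U_t\,h(Z_{t,\alpha}+x)\big]\,dt .
\]

\begin{lemma}[Concentration with linear and quadratic weights]\label{lem:weights}
Assume $d\Delta\le1$. Let $b\in\R^n$ be a unit vector and $B\equiv\ip{b}{\eta}$. Let $A\ge0$ and $c^1,\dots,c^d\in\R^n$ be functions of $\gamma$ that do not depend on $t$, with $\|c^k\|_2\le A$ for all $k$. Then, uniformly in $\alpha$ and $x$,
\begin{align}
\cM\big(A(1+|B|)\big)&\le Cq^{-2}\,\E[A],\label{w1}\\
\cM\Big(|B|\max_k|\ip{c^k}{\eta}|\Big)&\le Cq^{-2}\log(2d)\,\E[A].\label{w2}
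\end{align}
\end{lemma}

\begin{proof}
We first show that for every $c=c(\gamma)$ with $\|c\|_2\le1$,
\begin{equation}\label{cond}
\int_\cT\E\big[e^{\ip{c}{\eta}}h(Z_{t,\alpha}+x)\mid\gamma\big]\,dt\le Cq^{-2}.
\end{equation}
Condition also on $\gamma'$. The curve $z(t)=x+\beta G_t$ satisfies $\|z'(t)\|_\infty\le q^{-1/2}\|W\gamma'\|_\infty$. So Lemma~\ref{lem:conc} applies when $\|W\gamma'\|_\infty\le\sqrt q/15$. Each coordinate of $W\gamma'$ has variance $\sum_iw_{ik}^2\le\Delta$, so the complementary event has probability at most $2de^{-q/(450\Delta)}$. By Lemma~\ref{lem:smooth}(i) and $d\le1/\Delta$, its contribution is at most
\[
2e^{1/8}\Delta^{-2}e^{-q/(450\Delta)}\le Cq^{-2}.
\]
This proves \eqref{cond}. Since $1+|B|\le e^B+e^{-B}$, \eqref{w1} follows.

For \eqref{w2} we may restrict to the event $A>0$. Put $s_k\equiv|\ip{c^k}{\eta}|/A$. The inequality $s\le e^{s/2}$, valid for all real $s$, applied to $s=|B|$ and $s=\max_ks_k-2\log d$, gives
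\[
|B|\max_ks_k\le2(\log d)\,e^{|B|/2}+\frac1d\sum_{k=1}^de^{(|B|+s_k)/2}.
\]
Each exponential on the right is at most a sum of four terms $e^{\ip{c}{\eta}}$ with $c=c(\gamma)$ and $\|c\|_2\le1$. Apply \eqref{cond}, multiply by $A$, and take expectations.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Inequality \eqref{main2} follows from \eqref{main1} by taking the supremum over $b$. So fix a unit vector $b$, and put $B\equiv\ip{b}{\eta}$. By \eqref{trivial}, the left side of \eqref{main1} is at most $2\pi$. We may therefore assume $d\Delta\le1$.

For $t\in\cT$ and $\alpha\in(0,1]$, define
\[
\Phi_t(\alpha)\equiv\frac{\E[B\,H(Z_{t,\alpha})]}{\alpha v_t}.
\]
We will see that $\Phi_t$ extends continuously to $\alpha=0$. The theorem then follows from the triangle inequality and the three bounds
\begin{gather}
\int_{(0,1)\setminus\cT}\big|\ip{b}{I(t)-J(t)}\big|\,dt\le Cq^{-2}\sqrt d\,\Delta,\label{part1}\\
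\int_\cT\Big(|\ip{b}{I(t)}-\Phi_t(1)|+|\ip{b}{J(t)}-\Phi_t(0)|\Big)\,dt\le Cq^{-3}d\log(2d)\,\Delta,\label{part2}\\
\int_\cT|\Phi_t(1)-\Phi_t(0)|\,dt\le Cq^{-4}d\,\Delta.\label{part3}
\end{gather}

Throughout, we abbreviate $Z=Z_{t,\alpha}$ and write
\[
H_j\equiv\ip{w_j}{\nabla H},\qquad H_{jj}\equiv\ip{w_j}{\nabla H_j},\qquad Z^{j,u}\equiv Z+\alpha(u-\xi_j)w_j .
\]
Note that $0\le H_j\le\Delta h$, and that $Z^{j,u}$ does not involve $\xi_j$. If $g$ is bounded and $\Theta$ is an integrable function of $(\xi_i)_{i\ne j}$, conditioning on everything but $\xi_j$ gives the Stein identity for a Bernoulli variable,
\begin{equation}\label{stein}
\E[\Theta\,\eta_j\,g(Z)]=v_t\,\E\big[\Theta\,\big(g(Z^{j,1})-g(Z^{j,0})\big)\big].
\end{equation}
In particular,
\begin{equation}\label{Phi}
\Phi_t(\alpha)=\sum_{j=1}^nb_j\int_0^1\E[H_j(Z^{j,u})]\,du .
\end{equation}
This is continuous on $[0,1]$. Gaussian integration by parts in $\gamma$ gives
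\begin{equation}\label{Phi0}
\Phi_t(0)=\sum_{j=1}^nb_j\,\E[H_j(Z_{t,0})]=v_0^{-1/2}\,\E\big[\ip{b}{\gamma}H(Z_{t,0})\big].
\end{equation}

\subsection{Proof of \eqref{part1}}
Let $t<q/2$. By \eqref{quota}, $f(S_t)=0$ unless some coordinate of $S_t$ exceeds its mean by more than $q/2$, and the same is true for $X_t$. Since $\sum_iw_{ik}^2\le\Delta$, Hoeffding's inequality and the normal tail bound show that each of these two events has probability at most $de^{-q^2/(2\Delta)}$. By Cauchy's inequality,
\[
|\ip{b}{I(t)}|+|\ip{b}{J(t)}|\le2v_t^{-1/2}\sqrt d\,e^{-q^2/(4\Delta)} .
\]
For $t>1-q/2$ the same bound follows on replacing $f$ by $f-1$, which changes neither $I$ nor $J$. Integration over $t$ gives \eqref{part1}.

\subsection{Proof of \eqref{part2}}
By \eqref{owen},
\[
\ip{b}{I(t)}-\Phi_t(1)=v_t^{-1}\,\E[B\,(f-H)(Z_{t,1})].
\]
Next, put $\tilde\gamma\equiv(\sqrt{v_0}\,\gamma+\sqrt{v_t-v_0}\,\gamma')/\sqrt{v_t}$. This is a standard normal vector with $Z_{t,0}=t\one+\sqrt{v_t}\,W\tilde\gamma$ and $\E[\gamma\mid\tilde\gamma]=\sqrt{v_0/v_t}\,\tilde\gamma$. Hence, by \eqref{gauss} and \eqref{Phi0},
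\[
\ip{b}{J(t)}-\Phi_t(0)=v_0^{-1/2}\,\E\big[\ip{b}{\gamma}\,(f-H)(Z_{t,0})\big].
\]
In both expressions, bound $|f-H|$ by Lemma~\ref{lem:smooth}(iii). Then apply \eqref{w1} with $x=u\one$, taking $(\alpha,A)=(1,1)$ in the first and $(\alpha,A)=(0,|\ip{b}{\gamma}|)$ in the second. Integrating against $\chi(u)\,du$ gives \eqref{part2}.

\subsection{Proof of \eqref{part3}}
Let $\alpha\in(0,1)$. We have $\partial_\alpha Z=W\eta-(\alpha/\beta)G_t$, where $G_t$ is independent of $\eta$ and has covariance $v_t\sum_jw_jw_j^\top$. Differentiating the definition of $\Phi_t$ and integrating by parts in $G_t$, we get
\begin{equation}\label{deriv}
\alpha\Phi_t'(\alpha)=-\Phi_t(\alpha)+\sum_{j=1}^n\Big\{v_t^{-1}\E[B\eta_jH_j(Z)]-\alpha\,\E[BH_{jj}(Z)]\Big\}.
\end{equation}

Let $\Pi$ be the orthogonal projection of $\R^n$ onto the row space of $W$, and put $\ell_j\equiv\|\Pi e_j\|_2^2$. Then
\begin{equation}\label{lev}
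W\Pi e_j=w_j\qquad\text{and}\qquad\sum_{j=1}^n\ell_j=\operatorname{rank}W\le d .
\end{equation}
Define
\[
\kappa\equiv\frac{\alpha}{\beta\sqrt{v_0}},\qquad a_j\equiv\kappa\sqrt{\ell_j},\qquad y_j\equiv\kappa\ip{\Pi e_j}{\gamma},\qquad M_j(u)\equiv e^{uy_j-u^2a_j^2/2}.
\]
None of these depends on $t$, and $y_j\sim N(0,a_j^2)$. By \eqref{Z} and \eqref{lev}, translating $\gamma$ by $u\kappa\Pi e_j$ translates $Z$ by $u\alpha w_j$. Therefore
\begin{equation}\label{CM}
\E[H_j(Z+u\alpha w_j)\mid\xi]=\E[M_j(u)H_j(Z)\mid\xi],
\end{equation}
where $u$ may depend on $\xi$. Differentiation at $u=0$ gives $\alpha\E[H_{jj}(Z)\mid\xi]=\E[y_jH_j(Z)\mid\xi]$. With \eqref{Phi}, this turns \eqref{deriv} into $\alpha\Phi_t'(\alpha)=\sum_jT_j$, where
\[
T_j\equiv v_t^{-1}\E[B\eta_jH_j(Z)]-\E[By_jH_j(Z)]-b_j\int_0^1\E[H_j(Z^{j,u})]\,du .
\]
We split the players according to the set $\cS\equiv\{j:a_j\le1\}$, which does not depend on $t$. Lemma~\ref{lem:weights} is applied below with $x=0$.

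\subsubsection{Bound for $j\notin\cS$}
By Lemma~\ref{lem:smooth}(ii), $H_j(Z^{j,u})\le eH_j(Z)$ for $u\in[0,1]$. Since $v_t^{-1}\le3/q$,
\[
|T_j|\le3q^{-1}\Delta\,\E\big[(1+|y_j|)(1+|B|)\,h(Z)\big].
\]
Now \eqref{w1} with $A=1+|y_j|$, together with $a_j>1$, gives
\begin{equation}\label{large}
\int_\cT|T_j|\,dt\le Cq^{-3}\Delta\,a_j\qquad\text{for }j\notin\cS .
\end{equation}

\subsubsection{Bound for the sum over $j\in\cS$}
Let $D_j$ and $m_j$ be the quantities of Lemma~\ref{lem:LR} formed from $y_j$ and $a_j$. Put $A\equiv(\sum_{j\in\cS}D_j^2)^{1/2}$. By that lemma and \eqref{lev},
\begin{equation}\label{EA}
\E[A]\le C\kappa\sqrt d\qquad\text{and}\qquad\E|m_j|\le Ca_j^3 .
\end{equation}

Fix $j\in\cS$, and set
\[
B_j\equiv B-b_j\eta_j,\qquad\zeta_j\equiv1-2\xi_j,\qquad\theta_j\equiv\frac{\xi_j}{2t}+\frac{1-\xi_j}{2(1-t)} .
\]
Then $\E[\theta_j]=1$ and $0<\theta_j\le1/q$. For either value of $\xi_j$,
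\[
H_j(Z^{j,1})-H_j(Z^{j,0})=\zeta_j\big\{H_j(Z+\zeta_j\alpha w_j)-H_j(Z)\big\}.
\]
The left side and $B_j$ are jointly independent of $\xi_j$, so inserting the factor $\theta_j$ does not change the expectation of their product. By \eqref{stein} and \eqref{CM},
\[
v_t^{-1}\E[B_j\eta_jH_j(Z)]=\E\big[B_j\,\theta_j\zeta_j(M_j(\zeta_j)-1)\,H_j(Z)\big].
\]
With $R_j\equiv\theta_j\zeta_j(M_j(\zeta_j)-1)-y_j$, we can therefore write
\begin{multline}\label{Tj}
T_j=\E[BR_jH_j(Z)]-b_j\,\E\big[\eta_j(R_j+y_j)H_j(Z)\big]\\
+b_j\Big\{v_t^{-1}\E[\eta_j^2H_j(Z)]-\int_0^1\E[H_j(Z^{j,u})]\,du\Big\}.
\end{multline}

In the second term of \eqref{Tj}, $|\eta_j(R_j+y_j)|\le D_j/q$. In the third,
\[
v_t^{-1}\E[\eta_j^2H_j(Z)]=(1-t)\,\E[H_j(Z^{j,1})]+t\,\E[H_j(Z^{j,0})].
\]
Moreover, \eqref{CM} with $u-\xi_j$ in place of $u$ gives
\[
\big|\E[H_j(Z^{j,u})]-\E[H_j(Z)]\big|\le\E[D_jH_j(Z)]\qquad\text{for }u\in[0,1].
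\]
So the braces in \eqref{Tj} are at most $2\E[D_jH_j(Z)]$ in absolute value. Since $\sum_{j\in\cS}|b_j|D_j\le A$, we obtain
\begin{equation}\label{diag}
\sum_{j\in\cS}\big|T_j-\E[BR_jH_j(Z)]\big|\le2q^{-1}\Delta\,\E[A\,h(Z)] .
\end{equation}

It remains to treat the first term of \eqref{Tj}. Given $\gamma$, the variable $R_j$ is a function of $\xi_j$. Its mean is $\tfrac12(M_j(1)-M_j(-1))-y_j=m_j$, and so
\[
R_j=m_j-\eta_j\Big\{\frac{M_j(-1)-1}{2t}+\frac{M_j(1)-1}{2(1-t)}\Big\}.
\]
For $k=1,\dots,d$, let $c^{k,\pm}\in\R^n$ have the entries $w_{jk}(M_j(\pm1)-1)$ for $j\in\cS$, and $0$ otherwise. These vectors are functions of $\gamma$, do not depend on $t$, and satisfy $\|c^{k,\pm}\|_2\le\Delta A$. Because $H_j=\sum_kw_{jk}\partial_kH$ and $\partial_kH\ge0$,
\begin{equation}\label{offdiag}
\Big|\sum_{j\in\cS}R_jH_j(Z)\Big|\le\Big\{\Delta\sum_{j\in\cS}|m_j|+q^{-1}\sum_\pm\max_k|\ip{c^{k,\pm}}{\eta}|\Big\}\,h(Z).
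\end{equation}
Apply \eqref{w1} to \eqref{diag}. Multiply \eqref{offdiag} by $|B|$, and apply \eqref{w1} to its first term and \eqref{w2} to its second. With \eqref{EA}, this gives
\begin{equation}\label{small}
\int_\cT\Big|\sum_{j\in\cS}T_j\Big|\,dt\le Cq^{-3}\Delta\Big\{\sum_{j\in\cS}a_j^3+\kappa\sqrt d\log(2d)\Big\}.
\end{equation}

\subsubsection{Integration over $\alpha$}
By \eqref{large} and \eqref{small},
\begin{equation}\label{total}
\int_\cT|\Phi_t'(\alpha)|\,dt\le\frac{Cq^{-3}\Delta}{\alpha}\Big\{\sum_{j=1}^n\min(a_j,a_j^3)+\kappa\sqrt d\log(2d)\Big\}.
\end{equation}
Substitute $s=\alpha/\beta\in(0,\infty)$. Then $d\alpha/\alpha=ds/(s(1+s^2))$, $\kappa=s/\sqrt{v_0}$ and $a_j=s\sqrt{\ell_j/v_0}$. Consequently,
\[
\int_0^1\min(a_j,a_j^3)\,\frac{d\alpha}\alpha\le\int_0^\infty\min(a_j,a_j^3)\,\frac{ds}{s^3}=\frac{2\ell_j}{v_0}
\qquad\text{and}\qquad
\int_0^1\kappa\,\frac{d\alpha}{\alpha}=\frac{\pi}{2\sqrt{v_0}} .
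\]
By \eqref{lev} and $v_0=q/8$, the integral of \eqref{total} over $\alpha\in(0,1)$ is at most
\[
Cq^{-4}\Delta\big(d+\sqrt d\log(2d)\big)\le Cq^{-4}d\,\Delta .
\]
Since $\Phi_t$ is continuous on $[0,1]$ and continuously differentiable on $(0,1)$, this proves \eqref{part3}, and with it Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:prices}}\label{app:prices}

Put $f_-\equiv f(q\one)$ and $f_+\equiv f((1-q)\one)$, and censor $f$ at these levels:
\[
\bar f\equiv\min\big(f_+,\max(f_-,f)\big).
\]
The difference $f-\bar f$ is a nondecreasing function of $f$, and so it is nondecreasing on $\R^d$. Its Shapley value therefore has nonnegative entries, whose sum is $(f-\bar f)(\one)-(f-\bar f)(0)=\omega(q)$. If $\bar\varphi$ denotes the Shapley value of $(\bar f,W)$, linearity gives
\[
\|\varphi-\bar\varphi\|_1=\omega(q).
\]

If $f_-=f_+$, then $\bar\varphi=0$ and we take $\lambda=0$. Otherwise $(\bar f-f_-)/(f_+-f_-)$ satisfies \eqref{quota}. Since $f_+-f_-\le1$, Theorem~\ref{thm:main} and Property~\ref{prop:price} provide a $\lambda\in[0,\infty)^d$ with
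\[
\|\bar\varphi-W^\top\lambda\|_2\le Cq^{-4}d\log(2d)\Delta .
\]
Cauchy's inequality over $i\in A$ now gives \eqref{prices}.\qed

\end{document}
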